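\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Remark}{Remark}
\newtheorem{Proposition}{Proposition}
\newenvironment{proof}{\noindent\emph{Proof.}\ }{\hfill$\square$\medskip}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\title{Bounded rational-exponential solutions\\ of wave resonant interaction models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Solitons, breathers and rogue waves of integrable wave models are rational functions of the coordinates and of finitely many exponentials. We determine \emph{all bounded} solutions of this type of the vector Nonlinear Schr\"odinger equations, for any number of components and any signs of the nonlinearity. No Darboux ansatz, spectral condition or boundary condition is assumed, and the exponents may be arbitrary complex numbers. Every such solution is given by one matrix formula, with essentially unique data, and boundedness at a single time implies boundedness on the whole plane. We also decide which of the rational solitons of Degasperis and Lombardo on a background with distinct wave numbers are bounded. For the three wave resonant interaction equations the analogous completeness statement is false: we exhibit a bounded rational-exponential solution, with three nonzero fields, which is not a finite Darboux transform of a plane wave.
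\end{abstract}

%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%

\section{Introduction}

The amplitudes of weakly nonlinear waves in resonance often obey an integrable system. Waves with a common group velocity lead to the Vector Nonlinear Schr\"odinger (VNLS) equations \cite{M1974}
\begin{equation}\label{VNLS}
iu_t+u_{xx}-2Vu=0\,,\qquad V=uSu^\dagger=\sum_{j=1}^n s_j|u^{(j)}|^2\,,
\end{equation}
where $u=(u^{(1)},\dots,u^{(n)})$ is a row vector and $S=\text{diag}(s_1,\dots,s_n)$, $s_j=\pm1$. A resonant triad in a quadratic medium leads to the three wave resonant interaction (3WRI) equations \cite{K1976}
\begin{equation}\label{3W}
u^{(1)}_t+c_1u^{(1)}_x=-s_1w^*u^{(2)},\quad
u^{(2)}_t+c_2u^{(2)}_x=s_2wu^{(1)},\quad
w_x=s_1s_2(c_2-c_1)u^{(1)*}u^{(2)},
\end{equation}
with real $c_1\neq c_2$. The bright and dark solitons, breathers and rogue waves of these systems share one algebraic feature. Call a function \emph{rational-exponential} if it is the quotient of two finite sums of terms
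\[
c\,x^kt^le^{\mu x+\omega t}\,,\qquad c,\mu,\omega\in\C\,,\quad k,l=0,1,2,\dots
\]
All those solutions are rational-exponential and bounded. The question considered here is whether there are any others.

Degasperis and Lombardo \cite{DL2013} set out to find all bounded rational and mixed rational-exponential solutions of (\ref{VNLS}) with $n=2$ and of (\ref{3W}). They listed those which one Darboux-Dressing transformation (DDT) produces from a plane wave when the Lax matrix has a Jordan block. Much larger families are known, from work both before and after theirs. They include rogue waves of any order \cite{OY2012,LGZ2014,YY2021} and with many components \cite{K2011,ZLY2021,ZHFW2022,CWWZ2026}, rogue waves in the defocusing regime \cite{B2014}, dark and dark-bright solitons \cite{T2013,LZG2015}, and rogue waves interacting with solitons \cite{BDCW2012,MQG2015}. The general schemes closest to ours are the method of self-consistent potentials of Dubrovin, Malanyuk, Krichever and Makhankov \cite{DMKM1988}, and the binary Darboux transformation with a matrix spectral parameter \cite{S1994,CMH2017}.

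These works construct solutions, and the classifications they contain are internal to the chosen construction. Converse statements are known for rational solutions of the Korteweg-de Vries and Kadomtsev-Petviashvili (KP) equations \cite{AMM1977,K1979}, for simply periodic and elliptic potentials \cite{GW1998,GUW2006}, and for KP solutions which live on an abelian variety \cite{KS2008}. A rational-exponential function, however, need not be periodic, have limits as $x\to\pm\infty$, or decay at an integrable rate. We know of no published completeness result for this class, even for the scalar NLS equation.

Our main result, Proposition~\ref{main}, settles the question for (\ref{VNLS}) with arbitrary $n$ and $S$: the bounded rational-exponential solutions are exactly the functions (\ref{sol}) below. A formula of this kind is familiar from \cite{DMKM1988,S1994,CMH2017}. What is new is that it misses nothing, together with the exact conditions on its data and their uniqueness. The proof borrows from Krichever and Shiota \cite{KS2008} the idea of building a formal wave function with poles on a fixed divisor and then exploiting finite dimensionality. Section~\ref{sec:DDT} presents the solution formula and Section~\ref{sec:class} proves that it is complete. Section~\ref{sec:analysis} treats special cases, the boundedness of the solutions of \cite{DL2013}, and the failure of completeness for (\ref{3W}). Some facts on exponential polynomials are proved in Appendix~\ref{ap:A}.

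%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%

\section{Linear problem and Darboux-Dressing transformation}
\label{sec:DDT}

We regard rational-exponential functions as meromorphic functions on $\C^2$. The symbol $f^*$ denotes the meromorphic function which is the complex conjugate of $f$ for real $x,t$, and $\partial=\partial_x$. In place of the matrix Lax pair we use the scalar operators
\[
H=i\partial_t+\partial^2-2U\,,\qquad H^T=-i\partial_t+\partial^2-2U\,,\qquad H_0=i\partial_t+\partial^2\,,
\]
which satisfy
\begin{equation}\label{green}
h\,Hf-(H^Th)f=i(hf)_t+(hf_x-h_xf)_x\,.
\end{equation}
If $Hf=0$ and $H^Th=0$, the equations
\begin{equation}\label{pot}
Y_x=hf\,,\qquad Y_t=i(hf_x-h_xf)
\end{equation}
are therefore compatible. We call $Y$ a \emph{potential} of the pair $(h,f)$. Here $h$ may be a column and $f$ a row. Whenever (\ref{pot}) holds we have, for any row $\eta$ and any $U$,
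\begin{equation}\label{prod}
H(\eta Y)=(H\eta)Y+2(\eta h)_xf\,.
\end{equation}
We shall often use \emph{uniqueness in $t$}: if $U$ and a solution of $Hf=0$ are holomorphic near $(x_0,t_0)$ and $f$ vanishes for $t=t_0$, then all its $t$-derivatives vanish there, so $f=0$.

Set $e_\lambda=e^{\lambda x+i\lambda^2t}$. Let $\cP$ be the span of the solutions $\partial_\mu^ke_\mu$ of $H_0f=0$, with $\mu\in\C$ and $k\geq0$. Let $\cP_+$ be the span of those with $\re\mu>0$. Restriction to a fixed time identifies $\cP$ with the space of exponential polynomials in $x$. Recall that an exponential polynomial is square integrable on a half-line only if each of its terms decays there. It is bounded on $\R$ only if it is a combination of functions $e^{iqx}$ with $q$ real.

Take a row $\varphi=(\varphi_1,\dots,\varphi_d)$ of linearly independent elements of $\cP_+$ and a constant Hermitian $d\times d$ matrix $C\geq0$. Define
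\begin{equation}\label{gram}
M=C+\int_{-\infty}^x\varphi^\dagger\varphi\,dx'\,,\qquad \eta=\varphi M^{-1}\,,\qquad \beta=\eta\varphi^\dagger\,,\qquad U=-\beta_x\,.
\end{equation}
The matrix $M$ is positive definite for real $x,t$, and it is a potential of $(\varphi^\dagger,\varphi)$. Applying (\ref{prod}) to $\eta M=\varphi$ gives $H\eta=0$. Applying it again gives $H(f-\eta Y)=0$ for every $f\in\cP$ and every potential $Y$ of $(\varphi^\dagger,f)$. This is the binary Darboux transformation \cite{MS1991}. It is inverted by
\begin{equation}\label{inverse}
(M^{-1}Y)_x=\eta^\dagger(f-\eta Y)\,,\qquad f=(f-\eta Y)+\varphi M^{-1}Y\,.
\end{equation}
Thus $f-\eta Y$ vanishes at a fixed time only if $f=\varphi c$ and $Y=Mc$ for a constant column $c$. In particular the entries of $\eta$ are linearly independent at each time.

The functions $\varphi_j(\cdot,t)$ lie, for all $t$, in one finite dimensional translation invariant space of functions which decay exponentially as $x\to-\infty$. On this space
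\begin{equation}\label{norms}
|f(x')|+|f_x(x')|\leq \text{const}\; e^{-\epsilon(x-x')}\,\|f\|_{L^2(-\infty,x)}\,,\qquad x'\leq x\,,
\end{equation}
with some $\epsilon>0$. For $x=0$ this follows from the equivalence of norms, and for other $x$ by translation. Since $\|\varphi c\|^2_{L^2(-\infty,x)}\leq c^\dagger M(x)c$, we obtain, uniformly in real $t$,
\begin{equation}\label{est}
\|\varphi(x')M(x)^{-1/2}\|+\|\varphi_x(x')M(x)^{-1/2}\|\leq \text{const}\; e^{-\epsilon(x-x')}\,,\qquad x'\leq x\,.
\end{equation}

The dressed exponential is
\begin{equation}\label{psi}
\psi_\lambda=e_\lambda-\eta Y_\lambda\,,\qquad Y_\lambda=\int_{-\infty}^x\varphi^\dagger e_\lambda\,dx'\,,\qquad \re\lambda\geq0\,.
\end{equation}
The quotient $Y_\lambda/e_\lambda$ is rational in $\lambda$. Its poles are among the points $-\mu^*$, with $\mu$ an exponent of $\varphi$, so they lie in $\re\lambda<0$. This continues (\ref{psi}) to the whole $\lambda$-plane. By (\ref{est}) and $\eta_x=\varphi_xM^{-1}-\beta\eta$, both $\psi_\lambda/e_\lambda$ and $\psi_{\lambda,x}/e_\lambda$ are bounded on $\R^2$ when $\re\lambda\geq0$. By (\ref{inverse}), the functions $\psi_{iq}$, $q\in\R$, together with the entries of $\eta$, are linearly independent.

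If $e_\lambda=\varphi c$ then $\psi_\lambda=\eta Cc$. We call $(\varphi,C)$ \emph{reduced} if no function $\varphi c$ with $Cc=0$ is a pure exponential $e_\lambda$. In that case (\ref{inverse}) shows that, away from its poles in $\lambda$, the function $\psi_\lambda$ never vanishes identically in $x$.

By \emph{data} for (\ref{VNLS}) we mean the following objects, where $m=0$ and $d=0$ are allowed.
\begin{enumerate}
\item[(D1)] Distinct real numbers $q_1,\dots,q_m$ and nonzero rows $a_1,\dots,a_m\in\C^n$ with $a_jSa_l^\dagger=0$ for $j\neq l$. We put
\[
\rho_j=a_jSa_j^\dagger\,,\quad \rho=\sum_j\rho_j\,,\quad g=\sum_ja_je_{iq_j}\,,\quad \ell(\lambda)=\lambda-\sum_j\frac{\rho_j}{\lambda-iq_j}\,.
\]
\item[(D2)] A row $\varphi$ of $d$ independent elements of $\cP_+$ such that $\ell(\partial)\varphi=\varphi K$ for a constant matrix $K$. Note that $\partial-iq_j$ is invertible on $\cP_+$.
\item[(D3)] A constant $d\times d$ matrix $C\geq0$ and a constant $d\times n$ matrix $B$ such that
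\begin{equation}\label{lyap}
CK+K^\dagger C+BSB^\dagger=0\,,\qquad BSa_j^\dagger=0\,,\qquad \ran B\subset\ran C\,.
\end{equation}
\end{enumerate}
The data are reduced if $(\varphi,C)$ is.

\begin{Proposition}\label{suff}
For any data the function
\begin{equation}\label{sol}
u=e^{-2i\rho t}\left(g-\varphi M^{-1}\Omega\right),\qquad \Omega=B+\int_{-\infty}^x\varphi^\dagger g\,dx'\,,
\end{equation}
is a rational-exponential solution of (\ref{VNLS}), real analytic and bounded on $\R^2$, with $V=\rho-\beta_x$.
\end{Proposition}

\begin{proof}
Let $v=g-\eta\Omega=\sum_ja_j\psi_{iq_j}-\eta B$, so that $Hv=0$. The last condition in (\ref{lyap}) gives $B=C^{1/2}B'$, and $\|M^{-1/2}C^{1/2}\|\leq1$. Hence, by (\ref{est}), the functions $M^{-1/2}\Omega$, $v$ and $v_x$ are bounded on $\R^2$. This step uses no other algebraic condition on the data.

The orthogonality conditions and (D2) give
\begin{equation}\label{gSO}
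gS\Omega^\dagger=\sum_j\rho_j(\partial-iq_j)^{-1}\varphi=\varphi_x-\varphi K\,.
\end{equation}
It follows that the left side of
\begin{equation}\label{L}
MK+K^\dagger M-\varphi^\dagger\varphi+\Omega S\Omega^\dagger=CK+K^\dagger C+BSB^\dagger
\end{equation}
has zero $x$-derivative, and letting $x\to-\infty$ proves (\ref{L}). By (\ref{lyap}) both sides vanish. Using (\ref{gSO}) and $\varphi=\eta M$ we find
\[
vSv^\dagger=\rho-2\re(\varphi_x\eta^\dagger)+\eta\,(MK+K^\dagger M+\Omega S\Omega^\dagger)\,\eta^\dagger
=\rho-2\re(\varphi_x\eta^\dagger)+\beta^2=\rho-\beta_x\,.
\]
Together with $Hv=0$ this is (\ref{VNLS}) for $u=e^{-2i\rho t}v$.
\end{proof}

\begin{Remark}
For $n=1$, $S=-1$, the choice $m=0$, $\varphi=e_1$, $C=1/2$, $B=-1$ gives the soliton $e^{it}/\cosh x$. The choice $g=1$, $\ell=\lambda+1/\lambda$, $\varphi=(x+2it+\frac12)e_1$, $B=C=0$ gives the Peregrine solution $e^{2it}[4(1+4it)/(1+4x^2+16t^2)-1]$. For $d=1$, polynomial factors occur only if $\ell(\mu)=K$ has a multiple root. This corresponds to the Jordan block condition of \cite{DL2013}.
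\end{Remark}

%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%

\section{Rational-exponential solutions}
\label{sec:class}

We say that a rational-exponential $u$ is \emph{bounded at the real time $t_0$} if its components can be written with denominators which do not vanish identically at $t=t_0$, and $u(x,t_0)$ is bounded for real $x$ outside the zeros of these denominators.

\begin{Proposition}[Main result]\label{main}
Let $n$ and $S$ be arbitrary, and let $u$ be a rational-exponential solution of (\ref{VNLS}) which is bounded at one real time $t_0$. Then $u$ is given by (\ref{sol}) with reduced data. In particular it is real analytic and bounded on $\R^2$. The reduced data are unique up to the numbering of the pairs $(q_j,a_j)$ and the change of basis
\[
(\varphi,K,B,C)\mapsto(\varphi T,\,T^{-1}KT,\,T^\dagger B,\,T^\dagger CT)\,,\qquad \det T\neq0\,.
\]
\end{Proposition}

The proof occupies this section. We first show that the linear problem has no logarithmic terms at the complex poles of $V$, and deduce that it has a wave function rational in $\lambda$. Boundedness then forces the form (\ref{gram}), and the nonlinearity forces (D1)--(D3). For the existence of the data we may assume $u\neq0$.

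\subsection{Algebraic setting}

Let $\F$ be the field of meromorphic functions of $t\in\C$. Let $\Lambda\subset\C$ be the additive group generated by the exponents $\mu$ in $u$ and their conjugates. Put $y_i=e^{\mu_ix}$, where the $\mu_i$ run through a $\mathbb Z$-basis of $\Lambda$. The monomials $x^ke^{\mu x}$ are independent over $\F$, so
\[
\cA=\F[x,y_i^{\pm1}]
\]
is a unique factorization domain. Its field of fractions $\cK$ contains the components of $u$ and $u^\dagger$.

The degree of $f\in\cK$ in a variable is that of its numerator minus that of its denominator. Call $f$ \emph{proper} if its degree is at most $0$ in $x$, in each $y_i$ and in each $1/y_i$. The proper elements of $\cA$ are those of $\F$. For fixed nonzero $\sigma\in\cA$, the proper elements of $\sigma^{-1}\cA$ form a finite dimensional space over $\F$.

Order the monomials $x^ke^{\mu x}$, $k\in\mathbb Z$, lexicographically by $(k,\re\mu,\im\mu)$. Every nonzero $f\in\cK$ then has a leading term $c(t)x^ke^{\mu x}$. Call $f$ \emph{small} if $f=0$ or its leading monomial is less than $1$. Both the proper and the small elements are closed under sums, products, multiplication by $\F$, and the derivations $\partial$, $\partial_t$. Writing $f=c\,x^ke^{\mu x}(1+\text{small})$ shows that
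\begin{equation}\label{logder}
f_x/f=\mu+\text{small}\,,\qquad f_t/f=c_t/c+\text{small}\,.
\end{equation}
The next statement is proved in Appendix~\ref{ap:A}.

\begin{Proposition}\label{alg}
\begin{enumerate}
\item Let $p\in\cA$ be irreducible and let $\LL$ be the field of fractions of $\cA/(p)$. There is an embedding $\cK\subset\LL((\xi))$ under which the order in $\xi$ is the order at $p$, $\partial=\partial_\xi$ and $\partial_t=D-c_p\partial_\xi$. Here $c_p\in\LL$, and $D$ is a derivation of $\LL$, acting on coefficients, with $Dt=1$.
\item If $f\in\cA[1/\sigma]$ has no term in $\xi^{-1}$ at any irreducible factor of $\sigma$, then $f=F_x$ for some $F\in\cA[1/\sigma]$.
\item If $F\in\cK$ and $F_x$ is small and proper, then $F-c$ is small and proper for some $c\in\F$.
\end{enumerate}
\end{Proposition}

One may think of $\xi$ as the distance from a moving pole, and of $D$ as the time derivative along it.

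Take a nonzero component $f$ of $u$, with leading term $c\,x^ke^{\mu x}$. Derivations raise none of the degrees, so $2V=(if_t+f_{xx})/f$ is proper. By (\ref{logder}),
\[
V=V_0+U\,,\qquad 2V_0=i\gamma_t/\gamma\,,\qquad \gamma=c\,e^{-i\mu^2t}\in\F\,,
\]
with $U$ small and proper. From now on $H$ is formed with this $U$. The row $v=u/\gamma$ and the column $\tilde v=\gamma Su^\dagger$ satisfy
\[
Hv=0\,,\qquad H^T\tilde v=0\,,\qquad v\tilde v=V_0+U\,.
\]
If $Hf=0$ then $Hf_x=2U_xf$. Hence (\ref{prod}) gives
\begin{equation}\label{recop}
H(f_x-vZ)=0\qquad\text{if $Hf=0$ and $Z$ is a potential of $(\tilde v,f)$.}
\end{equation}
The map $f\mapsto f_x-vZ$ is the Lax operator of (\ref{VNLS}) as a reduction of the KP hierarchy \cite{KSS1991}.

\subsection{Behavior at the poles}

Fix an irreducible $p$ at which $U$ has a pole, and work in $\LL((\xi))$. Some component of $v$ or $\tilde v$ has a pole, say of order $\nu\geq1$, and its equation gives $2U=\nu(\nu+1)\xi^{-2}+O(\xi^{-1})$. For $f=\sum f_k\xi^k$ the equation $Hf=0$ reads
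\[
(k+\nu)(k-\nu-1)f_k=-iDf_{k-2}+(\text{an $\LL$-linear combination of the $f_j$ with $j<k$})\,.
\]
Thus a nonzero solution has order $-\nu$ or $\nu+1$, and it is determined by $a=f_{-\nu}$ and $b=f_{\nu+1}$. The coefficient $b$ is free. The equation with $k=\nu+1$ is a condition $Ra=0$, where $R$ is a linear differential operator in $D$. The recursion also shows that the solution with $b=0$ is
\[
\sum_{j\geq0}F_j\,D^ja\,,
\]
where $F_j\in\LL((\xi))$ does not depend on $a$ and has order exactly $2j-\nu$. All this holds for $H^T$ as well, with series $G_j$ in place of $F_j$.

\begin{Proposition}\label{nolog}
The operator $R$ is zero, and so is its counterpart for $H^T$.
\end{Proposition}

\begin{proof}
Let $v_0$ and $\tilde v_0$ be the coefficients of $\xi^{-\nu}$ in $v$ and $\tilde v$. Then
\[
v=\sum F_jD^jv_0+O(\xi^{\nu+1})\,,\qquad \tilde v=\sum G_lD^l\tilde v_0+O(\xi^{\nu+1})\,.
\]
If $(D^jv_0)\tilde v_0=0$ for all $j$, differentiation gives $(D^jv_0)(D^l\tilde v_0)=0$ for all $j,l$. Then $v\tilde v=O(\xi)$, although $U$ has a pole. So there is a least $j$ with $(D^jv_0)\tilde v_0\neq0$.

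Adjoin to $\LL$ independent variables $b,Db,D^2b,\dots$ and a column $\omega$ of $n$ further variables, and set $D\omega=i(2\nu+1)\tilde v_0b$. The recursion remains valid over this differential ring. Let $f=b\,\xi^{\nu+1}+\cdots$ solve $Hf=0$. Then $\tilde vf=O(\xi)$, and $Z=\omega+\int_0^\xi\tilde vf$ is a potential of $(\tilde v,f)$. Indeed, by (\ref{green}) only the constant term of the second equation in (\ref{pot}) has to be checked, and it is our definition of $D\omega$. The solution (\ref{recop}) has $-v_0\omega$ as its coefficient of $\xi^{-\nu}$, so $R(v_0\omega)=0$.

Suppose that $R\neq0$ has order $k$. For $l\leq j$ we have $D^l(v_0\omega)=(D^lv_0)\omega$. For $l>j$ the highest derivative of $b$ in $D^l(v_0\omega)$ is $D^{l-j-1}b$, with the nonzero coefficient $i(2\nu+1)(D^jv_0)\tilde v_0$. Therefore $k\leq j$. But then $Rv_0=0$ expresses $D^jv_0$ as a combination of the $D^lv_0$ with $l<j$. This gives $(D^jv_0)\tilde v_0=0$, a contradiction. The argument for $H^T$ is the same, with $v$ and $\tilde v$ exchanged and $i$ replaced by $-i$.
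\end{proof}

This is a time dependent form of the trivial monodromy condition of Duistermaat and Gr\"unbaum \cite{DG1986}. Related statements for matrix Lax pairs were obtained analytically by Domrin \cite{D2010}.

Put $H_\lambda=e_\lambda^{-1}He_\lambda=H+2\lambda\partial$. Call a series $X=\sum_{k\geq-\nu}X_k\xi^k$, with coefficients in $\LL((\lambda^{-1}))$, \emph{admissible} at $p$ if
\begin{equation}\label{adm}
\Res_\xi\big(e^{\lambda\xi}G_jX\big)=0\,,\qquad j=0,\dots,\nu-1\,.
\end{equation}
These are $\nu$ linear conditions on $X_{-\nu},\dots,X_{\nu-1}$ with coefficients in $\LL[\lambda]$.

\begin{Proposition}\label{local}
\begin{enumerate}
\item If $X$ is admissible, so is $H_\lambda X$.
\item Each regular part $\sum_{k\geq0}X_k\xi^k$ belongs to exactly one admissible series. If the regular part is $O(\lambda^s)$, the polar part is $O(\lambda^{s-1})$.
\end{enumerate}
\end{Proposition}

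\begin{proof}
By Proposition~\ref{nolog}, $h_j=\sum_{l\leq j}G_lD^l(t^j)$ solves $H^Th_j=0$. The series $h_0,\dots,h_\nu$ have the same span over $\LL$ as $G_0,\dots,G_\nu$. Taking residues in (\ref{green}) gives
\[
\Res_\xi\big(e^{\lambda\xi}h_jH_\lambda X\big)=i(D+c_p\lambda+i\lambda^2)\Res_\xi\big(e^{\lambda\xi}h_jX\big)\,.
\]
An admissible $X$ also satisfies (\ref{adm}) for $j=\nu$, because $G_\nu$ has order $\nu$. Hence $H_\lambda X$ satisfies (\ref{adm}) for $j\leq\nu$. Its term in $\xi^{-\nu-2}$ cancels, and the condition with $j=\nu$ removes the term in $\xi^{-\nu-1}$. This proves part 1.

Divide the $j$-th condition (\ref{adm}) by $\lambda^{\nu-2j-1}$ and by the leading coefficient of $G_j$. It becomes
\[
\sum_{k=-\nu}^{\nu-1}\left[\frac1{(\nu-2j-k-1)!}+O(\lambda^{-1})\right]\lambda^{-k}X_k=0\,,
\]
where $1/s!=0$ for $s<0$. The leading matrix of the unknowns with $k<0$ is the Wronskian matrix at $z=1$ of the monomials $z^s/s!$, $s=1,3,\dots,2\nu-1$. It is invertible, and part 2 follows.
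\end{proof}

\subsection{The wave function is rational}

Let $\sigma=\prod p^{\nu}$, where the product runs over the poles of $U$, each with its own $\nu$. Let $E$ be the finite dimensional $\F$-space of small proper elements of $\sigma^{-1}\cA$. We construct a formal solution
\begin{equation}\label{chi}
\chi=1+\sum_{s\geq1}\chi_s\lambda^{-s}\,,\qquad \chi_s\in E\,,\qquad 2\chi_{s+1,x}=-H\chi_s\quad(\chi_0=1)\,,
\end{equation}
of $H_\lambda\chi=0$ which is admissible at every pole.

Suppose that $\chi_0,\dots,\chi_s$ have been found, and let $\chi^{(s)}$ be the partial sum. At each pole let $\hat\chi^{(s)}$ be the admissible series with the same regular part. Assume that
\begin{equation}\label{ind}
\hat\chi^{(s)}-\chi^{(s)}=\lambda^{-s-1}\pi+O(\lambda^{-s-2})\,,
\end{equation}
where $\pi$ is a polar part independent of $\lambda$. For $s=0$ this holds by Proposition~\ref{local}. The series
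\[
H_\lambda\hat\chi^{(s)}=\lambda^{-s}(H\chi_s+2\pi_\xi)+O(\lambda^{-s-1})
\]
is admissible, so its top coefficient $H\chi_s+2\pi_\xi$ is regular. In particular $H\chi_s$ has no residues. It is also small and proper. By Proposition~\ref{alg} there is a small proper $\chi_{s+1}\in\cA[1/\sigma]$ with $2\chi_{s+1,x}=-H\chi_s$. Its polar part at each pole is $\pi$, so $\chi_{s+1}\in E$. Its regular part changes the polar part of $\hat\chi^{(s)}$ only by $O(\lambda^{-s-2})$, so (\ref{ind}) holds for $s+1$. This completes the induction, and (\ref{ind}) shows that $\chi$ is admissible.

Now regard the conditions (\ref{adm}), at all poles, as a linear system for the coordinates of $\chi-1$ in a basis of $E$. Expanding in a basis of each $\LL$ over $\F$ turns it into a system with coefficients in $\F[\lambda]$. We have just found a solution over $\F((\lambda^{-1}))$, and it is the only one. Indeed, by Proposition~\ref{local}, the top coefficient of the difference of two solutions is an element of $E$ without poles. It therefore lies in $\F$ and is small, so it is zero. A unique solution of a linear system belongs to the field of the coefficients. Hence \emph{$\chi$ is rational in $\lambda$}.

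Let $\delta_0\in\F[\lambda]$ be the monic polynomial of least degree $N$ such that $P(\lambda)=\delta_0\chi$ is a polynomial. Then $i\delta_{0,t}\chi=H_\lambda P(\lambda)$ is also a polynomial, so $\delta_{0,t}=0$ by minimality. Replacing $\lambda^j$ by $\partial^j$, with the coefficients on the left, gives a monic differential operator $P$ of order $N$ such that
\begin{equation}\label{inter}
HP=PH_0\,,\qquad Pe_\lambda\neq0\quad\text{for all }\lambda\in\C\,.
\end{equation}
The second property is again minimality. The coefficients of $P$ have degree at most $0$ in $x$.

By (\ref{chi}), $U=\chi_{1,x}$. Since $V=V^*$, the function $\chi_1^*-\chi_1$ differs from $(V_0-V_0^*)x$ by a function of $t$. Its degree in $x$ is at most $0$, so $V_0$ and $U$ are real. Then $\gamma\gamma^*$ is constant. We rescale $\gamma$ so that $\gamma\gamma^*=1$, which gives $\tilde v=Sv^\dagger$ and shows that $\gamma$ and $V_0$ are regular for real $t$.

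\begin{Remark}\label{rigid}
Let $\chi=1+O(\lambda^{-1})$ and $X$ be formal Laurent series in $\lambda^{-1}$ annihilated by $H_\lambda$. Suppose that all their coefficients have degree at most $0$ in $x$, or that all are bounded in $x$ for each real $t$. Then $X$ is $\chi$ times a series with constant coefficients. Indeed, the top term of $X$ is $c(t)\lambda^s$, and the coefficient of $\lambda^{s-1}$ in $X-c\lambda^s\chi$ has $x$-derivative $-ic_t/2$. So $c$ is constant, and we may subtract $c\lambda^s\chi$ and repeat.
\end{Remark}

\subsection{Positivity}

Let $P^\dagger$ be the formal adjoint of $P$. Since $U$ is real, $P^\dagger H=H_0P^\dagger$, and $P^\dagger P$ commutes with $H_0$. Remark~\ref{rigid}, applied to $H_0$ and to the symbol of $P^\dagger P$, shows that
\[
P^\dagger P=r(\partial)
\]
for a polynomial $r$ of degree $2N$ with constant coefficients. At a generic time the kernel of $P$ therefore consists of exponential polynomials. By uniqueness in $t$, their extensions $f_1,\dots,f_N\in\cP$ satisfy $Pf_j=0$ at all times. Their Wronskian $\tau$ does not vanish identically at any time. The coefficients of $\tau P$ are entire, and $U=-(\log\tau)_{xx}$.

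We now use boundedness for the first time. As $U(\cdot,t_0)$ is bounded, $\tau(\cdot,t_0)$ has no real zero. So $P$ is regular on the real line at $t=t_0$, and $\int f^*r(\partial)f=\int|Pf|^2\geq0$ for all test functions $f$. Thus $r\geq0$ on the imaginary axis, and $r(\partial)=\delta(\partial)^\dagger\delta(\partial)$ for a monic polynomial $\delta$ with zeros in $\re\lambda\leq0$.

In the ring of formal pseudodifferential operators \cite{D2003} put $W=P\,\delta(\partial)^{-1}$. Then $W^\dagger W=1$, and hence $WW^\dagger=1$. By partial fractions,
\[
W=1+\sum_{\delta(\mu)=0}\Res_{\lambda=\mu}\ \frac1{\delta(\lambda)}\,(Pe_\lambda)\,\partial^{-1}e_\lambda^{-1}\,,\qquad e_\lambda^{-1}=(e_{-\lambda^*})^*\,.
\]
Therefore
\begin{equation}\label{W}
W=1-\eta\,\partial^{-1}\varphi^\dagger\,,
\end{equation}
where $\varphi$ is a row of elements of $\cP$ with exponents in $\re\mu\geq0$, and $\eta$ is a row of elements of $P(\cP)$. In particular $H\eta=0$, and $\eta$ is regular on the real line at $t_0$. We take these rows of least length $d$. Each then has independent entries, also at the fixed time $t_0$ by uniqueness in $t$. The coefficient of $\partial^{-1}$ in (\ref{W}) gives $U=-(\eta\varphi^\dagger)_x$.

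Let $M_0$ be a Hermitian potential of $(\varphi^\dagger,\varphi)$ and put $\theta=\varphi-\eta M_0$. By (\ref{prod}), $H\theta=0$. Since $\partial^{-1}\varphi^\dagger\varphi\,\partial^{-1}=M_0\partial^{-1}-\partial^{-1}M_0$, we have
\begin{equation}\label{unit}
WW^\dagger-1=\theta\,\partial^{-1}\eta^\dagger-\eta\,\partial^{-1}\theta^\dagger\,.
\end{equation}
The vanishing of this operator says that $\theta(x)\eta(x')^\dagger-\eta(x)\theta(x')^\dagger$ has zero Taylor series at $x'=x$, so it is zero. By independence, $\theta=\eta C_0$ with a constant Hermitian $C_0$, first at $t_0$ and then at all times. Thus $M=M_0+C_0$ is a Hermitian potential with $\eta M=\varphi$.

We claim that $M>0$ on the real line at $t=t_0$. For a constant column $c$, the function $Mc$ solves the regular linear equation $(Mc)_x=\varphi^\dagger\eta\,(Mc)$. If it vanishes at one point, it vanishes identically. Then $\varphi c=\eta Mc=0$ and $c=0$. So $M$ is invertible everywhere and its signature is constant. No nonzero $\varphi c$ is square integrable at $+\infty$, so $c^\dagger Mc$ increases to $+\infty$ for each $c\neq0$. By compactness of the unit sphere $M>0$ for large $x$, and the claim follows.

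Consequently $\int_{-\infty}^0\varphi^\dagger\varphi\leq M(0)$ is finite, so the entries of $\varphi$ lie in $\cP_+$. The difference $C=M-\int_{-\infty}^x\varphi^\dagger\varphi$ of two potentials is constant, and $C\geq0$. We have arrived at (\ref{gram}). The symbol of $W$ is the expansion of $\psi_\lambda/e_\lambda$ at $\lambda=\infty$, so $\delta(\lambda)\psi_\lambda=Pe_\lambda$. By (\ref{inter}), $\psi_\lambda\neq0$ for $\re\lambda>0$. Hence $(\varphi,C)$ is reduced.

\subsection{The background and the algebraic conditions}

The components of $P^\dagger v$ belong to $\cK$ and are annihilated by $H_0$. They have no poles, since the top pole of the second $x$-derivative could not cancel. So they lie in $\cA$, and then the equation places them in $\cP$. The operator $r(\partial)$ maps $\cP$ onto itself, and $\ker P^\dagger=P(\ker r(\partial))$ by a count of dimensions. Hence $v=Pf$ at $t=t_0$, for a row $f$ of elements of $\cP$.

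Since $\delta(\partial)^\dagger\varphi=0$, the operator $\partial^{-1}\varphi^\dagger\delta(\partial)$ is differential. With $g=\delta(\partial)f$, the identity $P=W\delta(\partial)$ therefore gives
\begin{equation}\label{vform}
v=g-\eta\Omega\,,\qquad \Omega_x=\varphi^\dagger g\,.
\end{equation}
We extend $\Omega$ from $t_0$ as a potential of $(\varphi^\dagger,g)$. Then (\ref{vform}) holds at all times, by uniqueness in $t$.

At $t=t_0$ the row $v$ is bounded, and $\eta$ decays exponentially as $x\to+\infty$ by (\ref{est}). By (\ref{inverse}), $M^{-1}\Omega$ has a limit $\Gamma$ as $x\to+\infty$. Replacing $(g,\Omega)$ by $(g-\varphi\Gamma,\Omega-M\Gamma)$ leaves $v$ unchanged and makes this limit zero. Then
\[
g(x)=v(x)-\int_x^\infty\varphi(x)\eta(x')^\dagger v(x')\,dx'\,,
\]
which is bounded by (\ref{est}). Hence $g=\sum a_je_{iq_j}$ with distinct real $q_j$ and nonzero $a_j$, and $\Omega$ has the form in (\ref{sol}) for a constant $B$.

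It follows that $\eta B=\sum a_j\psi_{iq_j}-v$ is bounded at $t_0$. Let $b$ be a column of $B$. From $(M^{-1})_x=-\eta^\dagger\eta$ we get $b^\dagger M^{-1}b=O(|x|)$ as $x\to-\infty$. If $Cc=0$, then $c^\dagger Mc$ is exponentially small there, so
\[
|c^\dagger b|^2\leq(c^\dagger Mc)(b^\dagger M^{-1}b)\to0\,.
\]
This proves $\ran B\subset\ran C$. As in the proof of Proposition~\ref{suff}, $M^{-1/2}\Omega$, $v$ and $v_x$ are now bounded on $\R^2$.

For $\re\lambda>0$ the integral $\int_{-\infty}^xSv^\dagger\psi_\lambda$ is a potential of $(\tilde v,\psi_\lambda)$, because the flux in (\ref{green}) vanishes at $-\infty$. It is computed from the identity $v^\dagger\psi_\lambda=g^\dagger e_\lambda-(\Omega^\dagger M^{-1}Y_\lambda)_x$. The solution (\ref{recop}) with $f=\psi_\lambda$ is then
\begin{equation}\label{tpsi}
\tilde\psi_\lambda=\Big(\lambda-\beta-\sum_j\frac{vSa_j^\dagger\,e_{iq_j}^*}{\lambda-iq_j}\Big)e_\lambda-\zeta Y_\lambda\,,\qquad \zeta=\eta_x-vS\Omega^\dagger M^{-1}\,.
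\end{equation}
Both $\psi_\lambda/e_\lambda$ and $\tilde\psi_\lambda/e_\lambda$ are rational in $\lambda$, with denominators independent of $x,t$. Both are bounded on $\R^2$ for each $\lambda>0$. By interpolation the coefficients of their numerators are bounded, and so are those of their expansions at $\lambda=\infty$. Remark~\ref{rigid} yields
\begin{equation}\label{eigen}
\tilde\psi_\lambda=\ell(\lambda)\psi_\lambda\,,
\end{equation}
where $\ell$ is a rational function with constant coefficients. Comparing the first two terms gives $\ell=\lambda+O(\lambda^{-1})$.

We locate the poles of $\ell$, working at $t=t_0$. The principal parts of $Y_\lambda$ in $\lambda$ do not depend on $x$, because $Y_{\lambda,x}$ is entire. As the entries of $\eta$ are independent, at a pole of $Y_\lambda$ the function $\psi_\lambda$ has a pole of the same order, while $\tilde\psi_\lambda$ has at most that order. At every other point $\psi_\lambda$ is finite and not identically zero. So the only finite poles of $\ell$ come from the sum in (\ref{tpsi}), and $\ell=\lambda-\sum\rho_j/(\lambda-iq_j)$ with some constants $\rho_j$. The residue of (\ref{eigen}) at $iq_j$ reads
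\[
\sum_l(a_lSa_j^\dagger)\,\psi_{iq_l}-\eta BSa_j^\dagger=\rho_j\psi_{iq_j}\,.
\]
By linear independence, $a_lSa_j^\dagger=0$ for $l\neq j$, $a_jSa_j^\dagger=\rho_j$ and $BSa_j^\dagger=0$.

By (\ref{tpsi}) and (\ref{eigen}), $(\zeta-\ell(\lambda)\eta)Y_\lambda$ is holomorphic in $\re\lambda<0$. Put $\tilde\varphi=\ell(\partial)\varphi$. Integration by parts shows that $\ell(\lambda)Y_\lambda+\int_{-\infty}^x\tilde\varphi^\dagger e_\lambda$ is holomorphic there too. Hence
\[
\int_{-\infty}^x\big[\zeta(x)\varphi(x')^\dagger+\eta(x)\tilde\varphi(x')^\dagger\big]e_\lambda(x')\,dx'
\]
has no poles in $\lambda$. It is the Laplace transform of an exponential polynomial in $x'$, so the bracket vanishes. By independence, $\tilde\varphi=\varphi K$ and $\zeta=-\eta K^\dagger$ for a constant matrix $K$. This proves (D2).

The identities (\ref{gSO}) and (\ref{L}) are now available. With $\eta_xM=\varphi_x-\beta\varphi$ they give
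\[
0=(\zeta+\eta K^\dagger)M=\eta\,(MK+K^\dagger M-\varphi^\dagger\varphi+\Omega S\Omega^\dagger)=\eta\,(CK+K^\dagger C+BSB^\dagger)\,.
\]
This completes (D3). By Proposition~\ref{suff}, $vSv^\dagger=\rho+U$. Hence $V_0=\rho$, and $\gamma$ is $e^{-2i\rho t}$ times a constant phase, which we absorb in the $a_j$ and $B$. Thus $u$ has the form (\ref{sol}).

It remains to prove uniqueness. Since $\beta$ is bounded, $\rho$ is the mean value of $V$, so $u$ determines $\rho$, $v$ and $H$. By Remark~\ref{rigid}, the functions $\psi_\lambda$ of two sets of reduced data differ by a rational factor $\ell_0(\lambda)$ with $\ell_0(\infty)=1$. This factor has no zeros or poles in $\re\lambda\geq0$. Both operators (\ref{W}) are unitary, by (\ref{unit}) with $\theta=0$. So $\ell_0(\lambda)\ell_0(-\lambda^*)^*=1$, there are no zeros or poles at all, and $\ell_0=1$. Therefore $u$ determines $\eta(x)\varphi(x')^\dagger$, and hence $\varphi$ up to a change of basis. Once $\varphi$ is fixed, so are $\eta$ and, through $\eta M=\varphi$, the matrix $C$. Finally $v=\sum a_j\psi_{iq_j}-\eta B$ determines the $q_j$, the $a_j$ and $B$. Proposition~\ref{main} is proved.\hfill$\square$

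%%%%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%

\section{Analysis of special cases and conclusions}
\label{sec:analysis}

Proposition~\ref{main} reduces the search for bounded rational-exponential solutions of (\ref{VNLS}) to linear algebra. We first carry this out in two cases, and then return to the two systems studied in \cite{DL2013}.

\subsection{The focusing case}

Let $S=-I$. The $a_j$ are orthogonal in the usual sense, so $m\leq n$, and $\rho_j<0$. Then $\ell$ maps the right half-plane into itself, and the eigenvalues of $K$ have positive real parts. The first equation in (\ref{lyap}) has the unique solution
\[
C=\int_0^\infty e^{-sK^\dagger}BB^\dagger e^{-sK}\,ds\,,
\]
for which $C\geq0$ and $\ran B\subset\ran C$ hold automatically. So the free data are the background $g$, a finite dimensional $\ell(\partial)$-invariant subspace of $\cP_+$, and any $B$ whose rows are orthogonal to the $a_j$. If $m=n$ then $B=C=0$. The solutions with such a background $g$ are in one-to-one correspondence with the invariant subspaces which contain no pure exponential.

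\subsection{The scalar defocusing case}

\begin{Proposition}
For $n=1$, $S=1$, the bounded rational-exponential solutions of (\ref{VNLS}) are zero, the plane waves, and the dark multisolitons of \cite{ZS1973}.
\end{Proposition}

\begin{proof}
If $m=0$, the eigenvalues of $K$ have positive real parts and (\ref{lyap}) gives $C\leq0$. So $C=0$, $B=0$ and $u=0$. Otherwise $m=1$, $B=0$ and $\ell=\lambda-\rho/(\lambda-iq)$ with $\rho>0$. In the right half-plane this function is injective and has no critical points. So $\partial$ is a polynomial in $\ell(\partial)$ on each finite dimensional $\partial$-invariant subspace of $\cP_+$, and the eigenfunctions of $\ell(\partial)$ in $\cP_+$ are multiples of pure exponentials.

By (\ref{lyap}), $\ker C$ is invariant under $K$. For reduced data it must therefore be zero. Thus $K$ is skew-adjoint for the inner product $C$. We can take $\varphi_j=e_{\mu_j}$ with distinct $\mu_j$, and $C$ is then diagonal and positive. The condition $\re\ell(\mu_j)=0$ reads $|\mu_j-iq|^2=\rho$. With these data (\ref{sol}) is the dark $d$-soliton solution.
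\end{proof}

\subsection{Solutions obtained by one dressing step}

Let $n=2$. For both (\ref{VNLS}) and (\ref{3W}) the $x$-part of the Lax pair in \cite{DL2013} is
\begin{equation}\label{laxx}
z_{0,x}=ikz_0+\sum_{j=1}^2s_ju^{(j)*}z_j\,,\qquad z_{j,x}=-ikz_j+u^{(j)}z_0\,.
\end{equation}
Let $(z_0,z_1,z_2)$ solve the Lax pair of a seed $u_0,w_0$ at a nonreal $k$. The DDT of \cite[Section 2]{DL2013} produces the solution
\begin{equation}\label{ddt}
u^{(j)}=u_0^{(j)}+\frac{4(\im k)\,z_0^*z_j}{\Delta}\,,\qquad
w=w_0-\frac{4(\im k)\,s_1s_2(c_1-c_2)\,z_1^*z_2}{\Delta}\,,
\end{equation}
where $\Delta=|z_0|^2-s_1|z_1|^2-s_2|z_2|^2$. It multiplies the fundamental solution of the Lax pair by a matrix which is rational in the spectral parameter and in the $z_j$, $z_j^*$.

Take the plane wave seed $u_0^{(j)}=a_je^{i(q_jx-\nu_jt)}$, where the $a_j$ are now nonzero real numbers and $q_1=-q_2\neq0$. The functions $f=e^{ikx}z_0$ and $f_j=e^{ikx}z_j/u_0^{(j)}$ satisfy $f_x=2ikf+\sum s_ja_j^2f_j$ and $(\partial+iq_j)f_j=f$. So they are exponential polynomials in $x$, whose exponents are among the three roots of
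\begin{equation}\label{cubic}
\mu-\frac{s_1a_1^2}{\mu+iq_1}-\frac{s_2a_2^2}{\mu+iq_2}=2ik\,.
\end{equation}
The critical values $k_c$ of \cite{DL2013} are those for which there is a multiple root. The solution is \emph{purely rational} if only this root occurs in $f$. It is \emph{mixed} if a double root occurs with a factor linear in $x$ and the simple root occurs too; in the notation of \cite{DL2013} this is the case $\gamma_2\gamma_3\neq0$.

\begin{Proposition}
For both (\ref{VNLS}) and (\ref{3W}), the purely rational solutions (\ref{ddt}) are bounded for all signs. The mixed ones are bounded if $s_1=s_2=-1$. For any other signs they have a real pole at every time.
\end{Proposition}

\begin{proof}
From (\ref{laxx}) one finds
\begin{equation}\label{mono}
\big(e^{-2x\im k}\Delta\big)_x=-4(\im k)\,|f|^2\,.
\end{equation}
Since $k$ is not real, (\ref{cubic}) has no root on the imaginary axis. Suppose first that all exponents of $f$ lie on one side of this axis. Then $f,f_1,f_2$ decay at one end of the line, and $|e^{-2x\im k}\Delta|$ is $4|\im k|$ times the integral of $|f|^2$ between that end and $x$. By the argument used for (\ref{norms}), this integral dominates $|f|^2+|f_1|^2+|f_2|^2$ uniformly in $x,t$. So (\ref{ddt}) is bounded.

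If exponents occur on both sides, (\ref{mono}) shows that $\Delta$ has a real zero at each time. If $z_0$ has order $l\geq0$ there, then $\Delta$ has order $2l+1$. Moreover $z_1$ and $z_2$ cannot both vanish there, since then $z_0$ would vanish too. So (\ref{ddt}) has a pole.

Finally, the number of roots of (\ref{cubic}) on the same side as $2ik$ is constant in each half of the $k$-plane. For large imaginary $k$ the roots are close to $2ik$ and to $-iq_j-s_ja_j^2/(2ik)$. So this number is one plus the number of negative $s_j$. All three roots lie on one side exactly when $s_1=s_2=-1$.
\end{proof}

The regularity of the purely rational solutions is also visible in the explicit formulae of \cite{B2014,YY2021}.

\subsection{A solution of the 3WRI equations outside the Darboux class}

The Lax pair of a plane wave, with zero amplitudes allowed, has a fundamental solution which is entire in $x,t$. Dressing it by a matrix rational in $k$ and meromorphic in $x,t$ gives, for all but finitely many $k$, a fundamental solution meromorphic on $\C^2$. This covers all finite Darboux transforms of plane waves, including the confluent ones. The system (\ref{3W}) has trivial solutions outside this class, in which a single wave has an arbitrary profile. The next example shows that excluding these does not restore completeness.

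\begin{Proposition}
Let $s_1=s_2=-1$ and put
\[
\mu=\frac3{c_1-c_2}\,,\qquad \Theta=(1+t^2)\,e^{\mu[x-(c_1+c_2)t/2]}\,,\qquad Q=1+2(1+t^2)\Theta^2\,.
\]
Then
\begin{equation}\label{example}
u^{(1)}=\frac{2\mu(1-t)\Theta}{Q}\,,\quad
u^{(2)}=\frac{2\mu(1+t)\Theta}{Q}\,,\quad
w=-\frac32+\frac2{1+t^2}-\frac{6(1-t^2)\Theta^2}{Q}
\end{equation}
is a bounded rational-exponential solution of (\ref{3W}). For all but finitely many $k$ its Lax pair has no fundamental solution meromorphic on $\C^2$. Hence it is not a finite Darboux transform of a plane wave.
\end{Proposition}

\begin{proof}
Boundedness is clear from (\ref{example}). Take the seed $u_0=0$, $w_0=-\frac32+2/(1+t^2)$. The $t$-part of its Lax pair \cite{DL2013} is
\[
z_{0,t}=0\,,\qquad z_{1,t}=2ikc_1z_1+w_0z_2\,,\qquad z_{2,t}=2ikc_2z_2-w_0z_1\,.
\]
Write $z_0=e^{ikx}$, $z_j=e^{-ikx+ik(c_1+c_2)t}h_j(t)$ and $\kappa=ik(c_1-c_2)$. Then
\begin{equation}\label{ZS}
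h_1'=\kappa h_1+w_0h_2\,,\qquad h_2'=-\kappa h_2-w_0h_1\,.
\end{equation}
For $k=i\mu/2$, that is $\kappa=-3/2$, a solution is $(h_1,h_2)=(1+t^2)(1-t,1+t)$. Inserting it in (\ref{ddt}) gives (\ref{example}).

The dressing matrix of this step is meromorphic in $x,t$. It is therefore enough to show that (\ref{ZS}) has a non-meromorphic solution for all but finitely many $\kappa$. For $\kappa\neq0$ the system is equivalent to
\[
h''=(\kappa^2-w_0^2-iw_0')\,h\,,\qquad h=h_1+ih_2\,.
\]
With $\xi=t-i$ we have $w_0=-i\xi^{-1}-1+O(\xi)$. So the coefficient of $h$ is
\[
2\xi^{-2}-2i\xi^{-1}+(\kappa^2+b_0)+b_1\xi+\cdots\,,
\]
where $b_0,b_1$ do not depend on $\kappa$. The local exponents are $-1$ and $2$. A solution $h=\xi^{-1}+\alpha_0+\alpha_1\xi+\cdots$ requires $\alpha_0=i$ and $\alpha_1=-1-(\kappa^2+b_0)/2$. At the next order it requires $2i(\kappa^2+b_0+1)+b_1=0$, which holds for at most two values of $\kappa$. For all other values a logarithm appears at $t=i$.
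\end{proof}

\subsection{Conclusions}

For the VNLS equations the search begun in \cite{DL2013} has a complete answer. With any number of components and any signs, the bounded rational-exponential solutions are the functions (\ref{sol}). The plane wave background, the Darboux structure and the positivity of the Gram matrix all follow from the form of the solution and its boundedness at one time. The key fact is that the nonlinearity itself forbids logarithmic terms at the complex poles. For the 3WRI equations this fact fails at poles lying on a characteristic line, such as $t=\pm i$ in (\ref{example}). We have not classified the rational-exponential solutions of that system. The example shows that a classification must go beyond Darboux transforms of plane waves.

\appendix
\section{Exponential polynomials}
\label{ap:A}

We prove Proposition~\ref{alg}. A suitable polynomial in $\partial$ with constant coefficients sends any given nonzero element of $\cA$ to a unit $c(t)e^{\mu x}$. Therefore
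\begin{equation}\label{simple}
\text{a nonzero ideal of $\cA$ which is stable under $\partial$ equals $\cA$.}
\end{equation}

\emph{Part 1.} By (\ref{simple}), $p$ does not divide $p_x$. Denote classes modulo $p$ by a bar. The Taylor map
\[
a\mapsto\sum_{j\geq0}\overline{\partial^ja}\;\xi^j/j!
\]
is a ring homomorphism $\cA\to\LL[[\xi]]$. It sends $p$ to a series of order one, and elements prime to $p$ to units. So it extends to an embedding of $\cK$ which preserves orders and turns $\partial$ into $\partial_\xi$. The derivation $\partial_t-(p_t/p_x)\partial$ annihilates $p$, and so induces a derivation $D$ of $\LL$. With $c_p=-\overline{p_t}/\overline{p_x}$ we have $\overline{\partial^ja_t}=D\overline{\partial^ja}-c_p\overline{\partial^{j+1}a}$, which is the stated formula for $\partial_t$.

\emph{Part 2.} Every leading term in $\LL((\xi))$ is that of an element of $\cK$, and hence so is every polar part. By hypothesis $f$ has a local primitive at each factor of $\sigma$. The weak approximation theorem for finitely many valuations gives $F_1\in\cK$ with the polar parts of these primitives. Thus $f-F_{1,x}$ lies in the ring $\cA'$ of elements of $\cK$ which are regular at all factors of $\sigma$.

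The $\cA$-module $\mathcal N=\cA[1/\sigma]+\cA'$ is stable under $\partial$ and contains $F_{1,x}$. The ideal $\{a\in\cA:aF_1\in\mathcal N\}$ contains the denominator of $F_1$. It is stable under $\partial$, because $a_xF_1=(aF_1)_x-aF_{1,x}$. By (\ref{simple}), $F_1=F_2+F_3$ with $F_2\in\cA[1/\sigma]$ and $F_3\in\cA'$. Then $f-F_{2,x}$ lies in $\cA[1/\sigma]\cap\cA'=\cA$, and every element of $\cA$ has a primitive in $\cA$.

\emph{Part 3.} Suppose that $F$ has positive degree in $y_i$ or in $1/y_i$. Its top term in that variable is $y_i^kh$, with $k\neq0$ and $h$ independent of $y_i$. This term is not in $\F$, so its $x$-derivative is nonzero and $F_x$ has the same positive degree. This is excluded.

Suppose next that the leading monomial $x^ke^{\mu x}$ of $F$ is greater than $1$. If $\mu\neq0$, then $F_x$ has the same leading monomial by (\ref{logder}), which is excluded. If $\mu=0$, then $F=c\,x^k(1+h)$ with $k\geq1$ and $h$ small, and
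\[
F_x=c\,x^{k-1}(k+kh+xh_x)\,.
\]
Apply (\ref{logder}) to $h$, if $h\neq0$. If the leading monomial of $h$ has a nonzero exponent, so has that of $xh_x$. Otherwise it is a negative power of $x$, and $xh_x$ is small. In neither case can $xh_x$ cancel the constant $k$. So $F_x$ is not small, which is again excluded. Hence the leading monomial of $F$ is at most $1$, and $F-c$ is small for some $c\in\F$. A small element has degree at most $0$ in $x$, so $F-c$ is also proper.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{M1974} Manakov S V, \textit{On the theory of two-dimensional stationary self-focusing of electromagnetic waves}, Sov. Phys. JETP \textbf{38}, 248 (1974)

\bibitem{K1976} Kaup D J, \textit{The three-wave interaction--a nondispersive phenomenon}, Stud. Appl. Math. \textbf{55}, 9 (1976)

\bibitem{DL2013} Degasperis A, Lombardo S, \textit{Rational solitons of wave resonant interaction models}, Phys. Rev. E \textbf{88}, 052914 (2013); arXiv:1305.6636

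\bibitem{OY2012} Ohta Y, Yang J, \textit{General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation}, Proc. R. Soc. A \textbf{468}, 1716 (2012)

\bibitem{LGZ2014} Ling L, Guo B, Zhao L-C, \textit{High-order rogue waves in vector nonlinear Schr\"odinger equations}, Phys. Rev. E \textbf{89}, 041201 (2014)

\bibitem{YY2021} Yang B, Yang J, \textit{General rogue waves in the three-wave resonant interaction systems}, IMA J. Appl. Math. \textbf{86}, 378 (2021)

\bibitem{K2011} Kalla C, \textit{Breathers and solitons of generalized nonlinear Schr\"odinger equations as degenerations of algebro-geometric solutions}, arXiv:1106.0154

\bibitem{ZLY2021} Zhang G, Ling L, Yan Z, \textit{Higher-order vector Peregrine solitons and asymptotic estimates for the multi-component nonlinear Schr\"odinger equations}, arXiv:2012.15603

\bibitem{ZHFW2022} Zhang G, Huang P, Feng B-F, Wu C, \textit{Rogue waves and their patterns in the vector nonlinear Schr\"odinger equation}, arXiv:2211.05603

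\bibitem{CWWZ2026} Chen H, Wu D, Wu C, Zhang G, \textit{Vector rogue wave patterns associated with generalized Hermite and Okamoto polynomials}, arXiv:2609.14457

\bibitem{B2014} Baronio F, Conforti M, Degasperis A, Lombardo S, Onorato M, Wabnitz S, \textit{Vector rogue waves and baseband modulation instability in the defocusing regime}, Phys. Rev. Lett. \textbf{113}, 034101 (2014)

\bibitem{T2013} Tsuchida T, \textit{Exact solutions of multicomponent nonlinear Schr\"odinger equations under general plane-wave boundary conditions}, arXiv:1308.6623

\bibitem{LZG2015} Ling L, Zhao L-C, Guo B, \textit{Darboux transformation and multi-dark soliton for $N$-component nonlinear Schr\"odinger equations}, Nonlinearity \textbf{28}, 3243 (2015)

\bibitem{BDCW2012} Baronio F, Degasperis A, Conforti M, Wabnitz S, \textit{Solutions of the vector nonlinear Schr\"odinger equations: evidence for deterministic rogue waves}, Phys. Rev. Lett. \textbf{109}, 044102 (2012)

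\bibitem{MQG2015} Mu G, Qin Z, Grimshaw R, \textit{Dynamics of rogue waves on a multisoliton background in a vector nonlinear Schr\"odinger equation}, SIAM J. Appl. Math. \textbf{75}, 1 (2015)

\bibitem{DMKM1988} Dubrovin B A, Malanyuk T M, Krichever I M, Makhankov V G, \textit{Exact solutions of the time-dependent Schr\"odinger equation with self-consistent potential}, Sov. J. Part. Nucl. \textbf{19}, 252 (1988)

\bibitem{S1994} Sakhnovich A L, \textit{Dressing procedure for solutions of nonlinear equations and the method of operator identities}, Inverse Problems \textbf{10}, 699 (1994)

\bibitem{CMH2017} Chvartatskyi O, M\"uller-Hoissen F, \textit{NLS breathers, rogue waves, and solutions of the Lyapunov equation for Jordan blocks}, arXiv:1609.03391

\bibitem{AMM1977} Airault H, McKean H P, Moser J, \textit{Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30}, 95 (1977)

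\bibitem{K1979} Krichever I M, \textit{On the rational solutions of Zakharov-Shabat equations and completely integrable systems of $N$ particles on a line}, J. Soviet Math. \textbf{21}, 335 (1983)

\bibitem{GW1998} Gesztesy F, Weikard R, \textit{A characterization of all elliptic algebro-geometric solutions of the AKNS hierarchy}, Acta Math. \textbf{181}, 63 (1998)

\bibitem{GUW2006} Gesztesy F, Unterkofler K, Weikard R, \textit{An explicit characterization of Calogero-Moser systems}, Trans. Amer. Math. Soc. \textbf{358}, 603 (2006)

\bibitem{KS2008} Krichever I, Shiota T, \textit{Abelian solutions of the KP equation}, arXiv:0804.0274

\bibitem{MS1991} Matveev V B, Salle M A, \textit{Darboux Transformations and Solitons}, Springer, Berlin (1991)

\bibitem{KSS1991} Konopelchenko B, Sidorenko J, Strampp W, \textit{(1+1)-dimensional integrable systems as symmetry constraints of (2+1)-dimensional systems}, Phys. Lett. A \textbf{157}, 17 (1991)

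\bibitem{DG1986} Duistermaat J J, Gr\"unbaum F A, \textit{Differential equations in the spectral parameter}, Commun. Math. Phys. \textbf{103}, 177 (1986)

\bibitem{D2010} Domrin A V, \textit{Meromorphic extension of solutions of soliton equations}, Izv. Math. \textbf{74}, 461 (2010)

\bibitem{D2003} Dickey L A, \textit{Soliton Equations and Hamiltonian Systems}, 2nd ed., World Scientific (2003)

\bibitem{ZS1973} Zakharov V E, Shabat A B, \textit{Interaction between solitons in a stable medium}, Sov. Phys. JETP \textbf{37}, 823 (1973)

\end{thebibliography}
\end{document}
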